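\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{assDGP}{Assumption DGP}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{notation}{Notation}
\setlist[enumerate,1]{label=\upshape(\roman*)}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{sp}

\title{Optimal Nonparametric Tests of Predictability\\ with Any Number of Persistent Regressors}
\author{Claude}
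\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how weak a predictive relationship can be and still be detected, when the regression function is nonparametric and the $d$ regressors follow a vector autoregression with stationary, mildly integrated, local-to-unity and unit roots in any combination. Against $\beta$-H\"older alternatives the minimax rate is $(n\lambda_n)^{-\beta/(4\beta+d)}$, where $\lambda_n$ measures the recurrence of the regressors. This rate is always polynomial, even with three or more random walks, when the regression function cannot be consistently estimated. A single test attains it up to an iterated logarithm, without knowledge of the roots, the smoothness, or the dependence between errors and regressor innovations. We prove that the iterated logarithm is unavoidable. The size of the test is controlled in finite samples for every regressor process.

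\medskip\noindent\emph{JEL codes}: C12; C14; C32

\medskip\noindent\emph{Keywords}: predictive regression; minimax testing; adaptive testing; uniformly valid inference; mild integration; transience.
\end{abstract}

\section{Introduction}

This paper concerns the model
\begin{equation}\label{eq:model}
y_{t+1}=m(x_t)+u_{t+1},\qquad t=1,\dots,n,
\end{equation}
in which $u_t$ is a martingale difference, no functional form is imposed on $m$, and $x_t\in\R^d$ is a vector of predictors of unknown persistence. Our leading example is
\begin{equation}\label{eq:AR}
x_t=Rx_{t-1}+v_t,
\end{equation}
where $v_t$ is a stable autoregression and each eigenvalue of $R$ may lie anywhere in $[-\rho_0,1]$, for some $\rho_0\in(0,1)$. The hypothesis of interest is that $x_t$ has no predictive content:
\[
H_0:\ m\text{ is constant}.
\]

When $m$ is linear, the null distributions of the usual statistics depend on how close the roots are to unity (Campbell and Yogo, 2006; Elliott, M\"uller and Watson, 2015). Kernel $t$ statistics escape this problem (Wang and Phillips, 2009). Kasparis, Andreou and Phillips (2015) use them to test $H_0$, and Duffy (2020) proves that the kernel $t$ test has correct asymptotic size uniformly in the root. These results are for $d=1$, and Duffy closes by noting two drawbacks of kernel methods: their rates are slow, and they are of limited use with several integrated regressors. The second looks fundamental. A random walk in three dimensions is transient, so only finitely many observations ever fall near a given point.

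Two questions follow. How much power can a uniformly valid test have against all smooth alternatives? And can it have any when there are many persistent predictors? We answer both. Define
\begin{equation}\label{eq:lambda}
\lambda_n:=\sum_{k=1}^n\{\det\var(x_k)\}^{-1/2},
\end{equation}
which is the order of the number of observations near a typical point of the sample. We show that the minimax rate for testing $H_0$ against $\beta$-H\"older alternatives is
\[
(n\lambda_n)^{-\beta/(4\beta+d)} .
\]
If $d_1$ of the roots in \eqref{eq:AR} are equal or local to unity, and the others are bounded away from it, this reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}\hline
$d_1$&$0$&$1$&$2$&$3$ or more\\\hline
order of $\lambda_n$&$n$&$n^{1/2}$&$\log n$&$1$\\
rate&$n^{-2\beta/(4\beta+d)}$&$n^{-3\beta/(8\beta+2d)}$&$(n\log n)^{-\beta/(4\beta+d)}$&$n^{-\beta/(4\beta+d)}$\\\hline
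\end{tabular}
\end{center}
Mildly integrated roots interpolate between the columns. Thus persistence never costs more than half the exponent of the stationary rate. The reason is that estimation needs many observations near one point, whereas testing needs only many \emph{pairs} of observations near each other. Even a transient process supplies of order $n$ such pairs.

We also construct one test that is optimal for all $\beta$ in a given range and all configurations of the roots. Its rate has $n\lambda_n/\log\log n$ in place of $n\lambda_n$, and no test that adapts to $\beta$ does better, even if it is told the law of the regressors. Its validity requires nothing of $x_t$ beyond adaptedness.

The first column of the table is the classical rate of Ingster (1993). Adaptation in the classical setting is treated by Spokoiny (1996), Horowitz and Spokoiny (2001) and Guerre and Lavergne (2005). We know of no earlier minimax theory for the other columns, or for mild integration, even when $d=1$. Our main statistic is a version of the kernel U-statistic of Zheng (1996). Gao, King, Lu and Tj{\o}stheim (2009) and Wang and Phillips (2012) study that statistic for a single integrated or near-integrated regressor and a parametric null. The latter paper, which is the closest to ours, obtains a normal null limit from self-intersection local time. Its power theorem treats local alternatives of a fixed shape and, for bounded functions, requires departures of larger order than $n^{-1/4}$. For Lipschitz functions of one unit root process, the rate above is $n^{-3/10}$. That rare coincidences permit testing where estimation is impossible is known for independent data (Paninski, 2008).

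The main obstacle is endogeneity. Whether $x_t$ returns to the neighbourhood of $x_s$ depends on $u_{s+1}$, so pairs of nearby observations form a selected sample. For transient regressors, the resulting bias can be of larger order than the signal. We show that this bias is a mixture of Fourier coefficients of $m$ along the sample path. Hence either it is negligible, or a second statistic, of the kind introduced by Bierens (1982), rejects.

Section~\ref{sec:test} gives the assumptions, the test and the main theorems. Section~\ref{sec:theory} develops the underlying theory for kernel U-statistics, and applies it to \eqref{eq:AR}. All proofs are in Appendices~\ref{app:main}--\ref{app:aux}.

\begin{notation}
$|\cdot|$ and $|\cdot|_\infty$ are the Euclidean and maximum norms, and $\preceq$ is the positive semidefinite order. The data are adapted to a filtration $\{\G_t\}$, and $\E_t:=\E[\,\cdot\mid\G_t]$. $C$ and $c$ are positive constants that may change at each appearance. They depend only on quantities that are declared fixed, and never on $n$, $m$ or the autoregressive coefficients. The symbols $O$, $o$ and $O_p$ are uniform in the same sense, and $a\asymp b$ means $c\le a/b\le C$. $L_n$ denotes $(\log n)^C$, where again $C$ may change. An event is \emph{negligible} if its probability is $O(n^{-M})$ for every $M$.
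\end{notation}

\section{Nonparametric tests of predictability}\label{sec:test}

\subsection{Data generating process}

The conditions below are needed only for the analysis of power. The integers $d$ and $p$, the constant $B\ge3$ and the density $f$ are fixed. Everything else may vary with $n$. We set $x_t=0$ for $t\le0$.

\begin{assDGP}\leavevmode
\begin{enumerate}[label=\textup{DGP\arabic*},leftmargin=1.6cm]
\item $x_t=\sum_{l=1}^p\Phi_lx_{t-l}+\eps_t$ with $\|\Phi_l\|\le B$. The innovation $\eps_{t+1}$ is independent of $\G_t$, and has mean zero and density $f$.
\item $f$ is infinitely differentiable. There is a $c_0>0$ such that, for each multi-index $a$,
\[
|\partial^af(x+w)|^2\le C_af(x)e^{-c_0|x|}\qquad\text{for all }x\in\R^d,\ |w|\le1 .
\]
\item $\var(x_t-x_s)\preceq B\var(x_{t-s})$ for $0\le s<t\le n$.
\item $\E_tu_{t+1}=0$, $\E_te^{|u_{t+1}|/B}\le B$, and $\E[u_{t+1}\mid\G_t,\eps_{t+1}]=g(\eps_{t+1})$ for some function $g$.
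\end{enumerate}
\end{assDGP}

\begin{rem}
(a) DGP2 holds for nonsingular Gaussian densities and their finite mixtures. It implies $0<f(x)\le Ce^{-c_0|x|}$.

(b) DGP3 is a form of local nondeterminism (Berman, 1973). It excludes explosive and I(2) behaviour. Proposition~\ref{prop:AR} verifies it for \eqref{eq:AR}, uniformly in the roots and allowing for cointegration.

(c) DGP4 permits conditional heteroskedasticity, and any form of dependence within i.i.d.\ pairs $(u_t,\eps_t)$. The function $g$ is unknown, and need not be linear or continuous.
\end{rem}

Let $\mathcal H(\beta)$ be the class of functions on $\R^d$ whose partial derivatives of order $k\le\lceil\beta\rceil-1$ are bounded by $B$, and whose derivatives of the top order $k=\lceil\beta\rceil-1$ are $(\beta-k)$-H\"older with constant $B$. We consider $\beta$ in a fixed interval $[\beta_0,\beta_1]$, with $0<\beta_0<\beta_1$.

A nonstationary regressor explores a random part of $\R^d$, so the distance from $H_0$ has to be measured along the sample path. Fix $\tau\in(0,1)$, which may be arbitrarily small, and define the \emph{spread}
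\[
\spr_n(m):=\text{length of the shortest interval containing at least $(1-\tau)n$ of }m(x_1),\dots,m(x_n).
\]
This is a trimmed version of the sample standard deviation of $m(x_t)$, and is at most $2\tau^{-1/2}$ times that quantity. The trimming disregards predictability that is confined to a fraction $\tau$ of the sample.

\subsection{The test}

Fix a level $\alpha\in(0,1)$ and an integer $r\ge2\beta_1+1$. Fix also a bounded kernel $K$, supported on $[-1,1]^d$, with $\int K=1$ and vanishing moments of degrees $1,\dots,r-1$. Choose $\kappa_n\ge1$, the default being $\kappa_n=\log n$. For a candidate value $\mu$ of the constant, and an adapted sequence of instruments $Z=\{Z_t\}$, put
\[
\mathcal E(Z,\mu):=\sum_{t=1}^n\Bigl\{Z_t(y_{t+1}-\mu)-\tfrac12Z_t^2(y_{t+1}-\mu)^2-\kappa_n|Z_t|^3\Bigr\}.
\]
If the cubic term is ignored, maximising over the scale of $Z$ gives half the square of the self-normalised $t$ statistic based on $Z$.

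The principal instruments are
\[
Z_t^h(\mu):=\sum_{s=n_0+1}^{t-2}K\Bigl(\frac{x_t-x_s}{h}\Bigr)(y_{s+1}-\mu),\qquad n_0:=\lfloor n/\log n\rfloor .
\]
They are used with bandwidths and scales $(h,\theta)$ from a finite set $\Theta$, the default being
\[
\Theta_n:=\{(2^{-i},2^{-j}):1\le i,j\le2\log_2n\}.
\]
We also use a family $\mathcal D$ of screening instruments. Let $\mathbb G:=n^{-4}\mathbb Z\cap[-n,n]$ and $X_t:=(x_t',\dots,x_{t-p+1}')'$. Then $\mathcal D$ consists of:
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=1.3cm]
\item $\pm n^{-1/2}\ind\{t\le j\}\cos(\xi'X_t)$ and $\pm n^{-1/2}\ind\{t\le j\}\sin(\xi'X_t)$, for $j\le n$ and $\xi\in\mathbb G^{dp}$;
\item $P(x_t-x_Q)\ind\{x_t\in Q\}$, where $Q\subset[-n^2,n^2]^d$ is a half-open dyadic cube with centre $x_Q$ and side in $[1/n,1]$, and $P$ is a polynomial of degree less than $r$ with coefficients in $\mathbb G$.
\end{enumerate}
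The number $|\mathcal D|$ of these instruments is at most $n^C$. With $\bar y:=n^{-1}\sum_{t=1}^ny_{t+1}$, we say that $\mu$ is \emph{rejected} if at least one of the following holds:
\begin{align}
n(\bar y-\mu)^2&\ge3\kappa_n/\alpha,\tag{R1}\\
\max_{Z\in\mathcal D}\mathcal E(Z,\mu)&\ge\log(3|\mathcal D|/\alpha),\tag{R2}\\
\max_{(h,\theta)\in\Theta}\mathcal E(\theta Z^h(\mu),\mu)&\ge\log(3|\Theta|/\alpha).\tag{R3}
\end{align}
\emph{The test rejects $H_0$ if every $\mu\in\R$ is rejected.}

\begin{rem}
$\mathcal E$ is a variant of the exponents used for self-normalised martingales (de la Pe\~na, Lai and Shao, 2009; Delyon, 2009). The treatment of $\mu$ follows the exact tests of Campbell and Dufour (1997); see Gungor and Luger (2017) for exact tests with several unrestricted regressors. Supplementing a main statistic by screening statistics is in the spirit of Fan, Liao and Yao (2015).
\end{rem}

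\subsection{Validity and optimality of the test}

\begin{prop}\label{prop:size}
Let $\{x_t\}$ be any adapted process, and suppose that $\E_tu_{t+1}=0$ and $\E_t|u_{t+1}|^3\le\kappa_n$. Then under $H_0$ the test rejects with probability at most $\alpha$.
\end{prop}

With $\kappa_n=\log n$, the test therefore has level $\alpha$ for all large $n$, uniformly over any class of errors with bounded conditional third moments. For $\ell\ge1$, define
\[
\delta_n(\beta,\ell):=\Bigl(\frac{\ell}{n\lambda_n}\Bigr)^{\beta/(4\beta+d)}.
\]
The next two theorems are our main results. Since the spread is random, an error of the second kind is the event that the spread is large and $H_0$ is not rejected.

\begin{thm}[upper bound]\label{thm:upper}
Let $1\le\kappa_n\le\log n$. For every $\eta>0$ there are $C$ and $n_1$ such that, for all $n\ge n_1$, all $\beta\in[\beta_0,\beta_1]$, all $m\in\mathcal H(\beta)$ and all processes satisfying \textup{DGP},
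\[
\Prob\{H_0\text{ is not rejected and }\spr_n(m)\ge C\delta_n(\beta,\ell)\}\le\eta
\]
in each of the following cases:
\begin{enumerate}
\item $\ell=1$, and $\Theta=\{(h,h^{2\beta})\}$ with $h=(n\lambda_n)^{-1/(4\beta+d)}$;
\item $\ell=\log\log n$, and $\Theta=\Theta_n$.
\end{enumerate}
\end{thm}

The test in (ii) depends on none of $\beta$, $\{\Phi_l\}$, $f$ and $g$. Call the errors \emph{exogenous} if they are i.i.d., independent of $\{x_t\}$, and satisfy DGP4.

\begin{thm}[lower bound]\label{thm:lower}
For every $\eta>0$ there are $c>0$ and $n_1$ with the following property. Let $n\ge n_1$, and let $\{x_t\}$ satisfy \textup{DGP1--3}. Take any test that has level $\alpha$ when $m=0$ and the errors are exogenous. Then there are $m\in\mathcal H(\beta)$ and exogenous errors for which
\[
\Prob\{H_0\text{ is not rejected and }\spr_n(m)\ge c\,\delta_n(\beta,\ell)\}\ge1-\alpha-\eta .
\]
This holds \textup{(i)} with $\ell=1$, for every $\beta\in[\beta_0,\beta_1]$; and \textup{(ii)} with $\ell=\log\log n$, for at least one $\beta\in[\beta_0,\beta_1]$.
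\end{thm}

\begin{rem}
(a) Together, the two parts (i) identify the minimax rate, and the two parts (ii) identify the exact cost of adapting to $\beta$. The test in Theorem~\ref{thm:lower} may use the law of $\{x_t\}$. So once $\beta$ is unknown, neither unknown persistence nor endogeneity worsens the rate.

(b) With independent $N(0,1)$ errors, the Kullback--Leibler divergence between $m=0$ and a fixed compactly supported $m_1$ is $\frac12\sum_t\E m_1(x_t)^2\le C\lambda_n$, by Lemma~\ref{lem:dens}(ii). When $\lambda_n$ is bounded, no estimator of $m(x)$ at a given $x$ is therefore consistent over $\mathcal H(\beta)$. Theorem~\ref{thm:upper} nevertheless gives a polynomial rate for testing.
\end{rem}

\section{Kernel U-statistics: a theory for all degrees of persistence}\label{sec:theory}

\subsection{A general expansion}

Throughout this subsection DGP holds, $m\in\mathcal H(\beta)$, $1\le\kappa_n\le\log n$, and
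\begin{equation}\label{eq:tune}
h\asymp(\ell/n\lambda_n)^{1/(4\beta+d)},\qquad\theta\asymp h^{2\beta},\qquad1\le\ell\le C\log\log n .
\end{equation}
Put $N:=\lambda_nh^d$ and $W:=nN$. These are the orders of the number of $h$-neighbours of an observation, and of the number of neighbouring pairs. $N$ may tend to zero or to infinity. Since $c\le\lambda_n\le Cn$, for large $n$ we have
\begin{equation}\label{eq:orders}
\theta^2W\asymp\ell,\qquad h^\beta\ge n^{c-1/2},\qquad\max\bigl\{h,\ \theta(1+N),\ N\lambda_n^{-2\beta/(2\beta+d)}\bigr\}\le n^{-c}.
\end{equation}
To check the last two terms, note that $\theta N\asymp(\ell N/n)^{1/2}\le C(\ell h^d)^{1/2}$. Also $N\lambda_n^{-2\beta/(2\beta+d)}=(\lambda_n^{1/(2\beta+d)}h)^d$, and $\lambda_n^{1/(2\beta+d)}h\le C\ell n^{-d/\{(2\beta+d)(4\beta+d)\}}$.

For a given $\mu$, write $q:=m-\mu$, $q_t:=q(x_t)$ and $Z_t:=Z_t^h(\mu)$. With $z_t:=\E_{t-1}x_t$, define
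\[
U(\mu):=\sum_{t=1}^nZ_t(y_{t+1}-\mu),\qquad
\Psi_s:=\sum_{t=s+2}^n\int K\Bigl(\frac{x-x_s}{h}\Bigr)q(x)f(x-z_t)\dd x .
\]
Sums over $s$ run over $n_0<s\le n$ unless indicated. For a fixed power $L_n$ of $\log n$, let $\mathcal A(\mu)$ be the event that
\begin{equation}\label{eq:A}
\sum_{t=1}^nq_t^2\le V_n:=L_nn\lambda_n^{-2\beta/(2\beta+d)}
\quad\text{and}\quad
\max_{j\le n}\sup_{|\xi|_\infty\le n}\Bigl|\sum_{t=1}^jq_te^{\ii\xi'X_t}\Bigr|\le L_nn^{1/2}.
\end{equation}

\begin{thm}\label{thm:exp}
Let $\mu$ be $\G_{n_0}$-measurable, with $|\mu|\le B+1$. Then on $\mathcal A(\mu)$,
\[
\sum_{t=1}^nZ_t^2(1+u_{t+1}^2)=O_p(W)\qquad\text{and}\qquad U(\mu)=\sum_sq_s\Psi_s+O_p(W^{1/2}).
\]
\end{thm}

\begin{rem}
The difficult term is $\sum_su_{s+1}\Psi_s$, in which $\Psi_s$ depends on the whole future of the regressor. This term contains the selection bias, which is linear in $q$, whereas the signal $\sum_sq_s\Psi_s$ is quadratic. When $\lambda_n$ is bounded and $|q|\asymp\delta$, the two can be of orders $nh^d\delta$ and $nh^d\delta^2$. The second condition in \eqref{eq:A} removes the bias. The first controls the fluctuations of this term when $N$ is large.
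\end{rem}

The screening rules deliver $\mathcal A(\mu)$, and the leading term of the expansion can be bounded below.

\begin{prop}\label{prop:screen}
For a suitable $L_n$ the following holds outside a negligible event. For every $\mu$ that satisfies neither \textup{(R1)} nor \textup{(R2)}, we have $|\mu|\le B+2$ and \eqref{eq:A}.
\end{prop}

\begin{prop}\label{prop:signal}
Let $\Lambda_s:=\sum_{t=s+2}^nf(x_s-z_t)$.
\begin{enumerate}
\item Uniformly in $|\mu|\le B+2$, $\ \sum_sq_s\Psi_s\ge\frac12h^d\sum_sq_s^2\Lambda_s-O_p(h^{2\beta}W)$.
\item For every $\eta>0$ there is a $c>0$ such that, for large $n$ and all adapted $I_s\in\{0,1\}$,
\[
\Prob\Bigl\{\sum_sI_s\ge\tau n/2\ \text{ and }\ \sum_sI_s\Lambda_s<cn\lambda_n\Bigr\}\le\eta .
\]
\end{enumerate}
\end{prop}

\subsection{Application to autoregressions with arbitrary roots}

\begin{prop}\label{prop:AR}
Let $x_t$ follow \eqref{eq:AR} with $R=\Xi\diag(\rho_1,\dots,\rho_d)\Xi^{-1}$, where $\Xi$ is fixed and nonsingular and $\rho_j\in[-\rho_0,1]$. Let $v_t$ be a fixed stable autoregression of order $p-1$, started at zero, with innovations $\eps_t$ as in \textup{DGP1--2}. Then \textup{DGP1--3} hold with a constant $B$ that does not depend on $n$ or the roots, and
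\[
\lambda_n\asymp\sum_{k=1}^n\prod_{j=1}^d\max\{k^{-1},1-\rho_j\}^{1/2}.
\]
\end{prop}

\begin{rem}
This gives the table in the introduction. When $d=1$ it gives $\lambda_n\asymp n/\var(x_n)^{1/2}$, the normalisation in Duffy (2020). When $d\ge3$ and there is a common root $\rho_n$, it gives $\lambda_n\asymp1+n(1-\rho_n)^{d/2}$. In that case the rate stops deteriorating once $1-\rho_n\asymp n^{-2/d}$, which is inside the mildly integrated region.
\end{rem}

\section{Conclusion}

For testing predictability, the effect of persistence is summarised by the single number $\lambda_n$. The optimal rate is polynomial however many regressors are integrated, and it can be attained by a test that is valid for every regressor process.

The optimality concerns rates and not constants. The test is conservative, and its screening family was chosen to simplify the proofs and not the computation. The power results assume a finite-order autoregression and exponential tails, so they do not cover the general linear-process errors of Duffy (2020). It remains to find the sharp constants, and the corresponding theory for parametric null hypotheses.

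\section{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berman, S.~M. (1973). Local nondeterminism and local times of Gaussian processes. \emph{Indiana University Mathematics Journal} 23, 69--94.
\item Bierens, H.~J. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20, 105--134.
\item Campbell, B. and J.-M. Dufour (1997). Exact nonparametric tests of orthogonality and random walk in the presence of a drift parameter. \emph{International Economic Review} 38, 151--173.
\item Campbell, J.~Y. and M. Yogo (2006). Efficient tests of stock return predictability. \emph{Journal of Financial Economics} 81, 27--60.
\item de la Pe\~na, V.~H., T.~L. Lai and Q.-M. Shao (2009). \emph{Self-Normalized Processes}. Springer.
\item Delyon, B. (2009). Exponential inequalities for sums of weakly dependent variables. \emph{Electronic Journal of Probability} 14, 752--779.
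\item Duffy, J.~A. (2020). Asymptotic theory for kernel estimators under moderate deviations from a unit root, with an application to the asymptotic size of nonparametric tests. \emph{Econometric Theory} 36; arXiv:1509.05017.
\item Elliott, G., U.~K. M\"uller and M.~W. Watson (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83, 771--811.
\item Fan, J., Y. Liao and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83, 1497--1541.
\item Gao, J., M. King, Z. Lu and D. Tj{\o}stheim (2009). Nonparametric specification testing for nonlinear time series with nonstationarity. \emph{Econometric Theory} 25, 1869--1892.
\item Guerre, E. and P. Lavergne (2005). Data-driven rate-optimal specification testing in regression models. \emph{Annals of Statistics} 33, 840--870.
\item Gungor, S. and R. Luger (2017). Small-sample tests for stock return predictability with possibly non-stationary regressors and GARCH-type effects. Bank of Canada Staff Working Paper 2017-10.
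\item Horowitz, J.~L. and V.~G. Spokoiny (2001). An adaptive, rate-optimal test of a parametric mean-regression model against a nonparametric alternative. \emph{Econometrica} 69, 599--631.
\item Ingster, Yu.~I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I--III. \emph{Mathematical Methods of Statistics} 2.
\item Kasparis, I., E. Andreou and P.~C.~B. Phillips (2015). Nonparametric predictive regression. \emph{Journal of Econometrics} 185, 468--494.
\item Lai, T.~L. and C.~Z. Wei (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Annals of Statistics} 10, 154--166.
\item Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory} 54, 4750--4755.
\item Shen, Y., C. Gao, D. Witten and F. Han (2020). Optimal estimation of variance in nonparametric regression with random design. \emph{Annals of Statistics} 48, 3589--3618.
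\item Spokoiny, V.~G. (1996). Adaptive hypothesis testing using wavelets. \emph{Annals of Statistics} 24, 2477--2498.
\item Wang, Q. and P.~C.~B. Phillips (2009). Structural nonparametric cointegrating regression. \emph{Econometrica} 77, 1901--1948.
\item Wang, Q. and P.~C.~B. Phillips (2012). A specification test for nonlinear nonstationary models. \emph{Annals of Statistics} 40, 727--758.
\item Zheng, J.~X. (1996). A consistent test of functional form via nonparametric estimation techniques. \emph{Journal of Econometrics} 75, 263--289.
\end{list}}

\appendix

\section{Proofs of Proposition~\ref{prop:size} and Theorems~\ref{thm:upper}--\ref{thm:lower}}\label{app:main}

Except in the proof of Proposition~\ref{prop:size}, DGP is in force and $n$ is large.

\begin{notation}
The impulse responses are $A_0=I$ and $A_j=\sum_{l=1}^pA_{j-l}\Phi_l$, with $A_j=0$ for $j<0$. With $x_{t|s}:=\E_sx_t$,
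\[
x_{s+k}=x_{s+k|s}+\sum_{j<k}A_j\eps_{s+k-j}.
\]
The last sum is independent of $\G_s$ and distributed as $x_k$. Denote its density by $f_k$, its characteristic function by $\psi_k$ and its variance by $\Sigma_k$. Thus
\[
\E_sf(x-z_{s+k})=f_k(x-x_{s+k|s}).
\]
Put $|\omega|_k:=(\omega'\Sigma_k\omega)^{1/2}$ and $\nu_k:=(\det\Sigma_k)^{-1/2}$. Then $\nu_k$ is nonincreasing and $\lambda_n=\sum_{k\le n}\nu_k$. For $k\ge2$ let
\[
\gamma_k(x):=\E[g(\eps_1)f_{k-1}(x-A_{k-1}\eps_1)],\qquad\varphi_k(\omega):=\int e^{\ii\omega'x}\gamma_k(x)\dd x .
\]
\end{notation}

We use three lemmas, which are proved in Appendix~\ref{app:aux}.

\begin{lem}\label{lem:dens}
Let $k\le n$ and $M\ge0$.
\begin{enumerate}
\item $c|\omega|\le|\omega|_k\le Cn|\omega|$, $\ |A_k'\omega|\le C|\omega|_k$ and $|\omega|_{k+1}\le C|\omega|_k$. Moreover $\omega'x_{s+k|s}=\xi'X_s$, where $\xi$ does not depend on $s$ and $|\xi|\le C|\omega|_k$.
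\item $\int(1+|\omega|_k)^M|\psi_k(\omega)|\dd\omega\le C_M\nu_k$. In particular, $f_k$ and its gradient are bounded by $C\nu_k$.
\item For each $a>0$ there is a $c_a>0$ such that $f_k(x)\ge c_a\nu_k$ whenever $|\Sigma_k^{-1/2}x|\le a$.
\item $\sum_{k=2}^n\int(1+|\omega|_k)^M|\varphi_k(\omega)|\dd\omega\le C_M\Gamma_n$, where $\Gamma_n:=(\lambda_n\log n)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:green}
Let $x$ be $\G_j$-measurable, $h>0$ and $j+b\le n$. Then
\[
\E_j\sum_{t=j+1}^{j+b}\ind\{|x_t-x|_\infty\le2h\}\le C\lambda_bh^d,\qquad
\E_j\Bigl(\sum_{t=j+1}^{j+b}e^{-c_0|x-z_t|}\Bigr)^i\le C\lambda_b^i\quad(i=1,2).
\]
\end{lem}

\begin{lem}\label{lem:whp}
Each of the following holds outside a negligible event.
\begin{enumerate}
\item $\max_{t\le n}|u_{t+1}|\le\log^2n$ and $\max_{t\le n}|x_t|\le n^{3/2}$, and $x_1,\dots,x_n$ occupy at most $L_nn/\lambda_n$ cubes of the unit grid.
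\item For a given $h\in[n^{-2},1]$, no cube of side $4h$ contains more than $L_n(1+\lambda_nh^d)$ of $x_1,\dots,x_n$.
\item For a given family of at most $n^C$ adapted sequences bounded by $n^C$, every member satisfies
\[
\Bigl|\sum_{t=1}^nZ_tu_{t+1}\Bigr|\le6\log^4n\,\Bigl(n^{-10}+\sum_{t=1}^nZ_t^2\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
The function $F(a)=e^{a-a^2/2}$ has $F(0)=F'(0)=1$, $F''(0)=0$ and $|F'''|\le6$. Hence $F(a)\le1+a+|a|^3$. If $\E_t|u_{t+1}|^3\le\kappa$, it follows that $\E_tF(Z_tu_{t+1})\le\exp(\kappa|Z_t|^3)$ for any adapted $Z$, and so
\begin{equation}\label{eq:super}
\E\exp\sum_{t=1}^n\bigl\{Z_tu_{t+1}-\tfrac12Z_t^2u_{t+1}^2-\kappa|Z_t|^3\bigr\}\le1 .
\end{equation}
Take $\mu$ to be the true constant. By Markov's inequality and a union bound, (R2) and (R3) each have probability at most $\alpha/3$. So does (R1), because $\E u_{t+1}^2\le\kappa_n^{2/3}\le\kappa_n$.
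\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In both cases $\Theta$ contains a pair $(h,\theta)$ satisfying \eqref{eq:tune}, and $\log(3|\Theta|/\alpha)\asymp\ell$. We discard the negligible events of Lemma~\ref{lem:whp} and Proposition~\ref{prop:screen}.

Let $\mu^*:=n_0^{-1}\sum_{t\le n_0}m(x_t)$, and suppose that some $\mu$ is not rejected. Proposition~\ref{prop:screen}, with $\xi=0$ and $j=n_0$ in \eqref{eq:A}, gives $|\mu-\mu^*|\le\Delta_n:=L_nn^{-1/2}$. After increasing the power of the logarithm in \eqref{eq:A}, that condition therefore also holds at the three $\G_{n_0}$-measurable points $\mu^*$ and $\mu^*\pm\Delta_n$. Apply Theorem~\ref{thm:exp} at these points. Both $\sum_tZ_t^2(1+u_{t+1}^2)$ and $U(\mu)-\sum_sq_s\Psi_s$ are quadratic polynomials in $\mu$. By interpolation, the conclusions of the theorem hold uniformly on $[\mu^*-\Delta_n,\mu^*+\Delta_n]$.

By Lemma~\ref{lem:whp}(i)--(ii), $\max_t|Z_t|\le L_n(1+N)$. Hence $\kappa_n\theta\max_t|Z_t|\le1$, by \eqref{eq:orders}. The two penalty terms in $\mathcal E(\theta Z,\mu)$ are thus at most $C\theta^2\sum_tZ_t^2(1+u_{t+1}^2)=O_p(\ell)$. Since $\theta W^{1/2}\asymp\ell^{1/2}$ and $\theta h^{2\beta}W\asymp\ell$, Proposition~\ref{prop:signal}(i) yields
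\[
\mathcal E(\theta Z,\mu)\ge\tfrac12\theta h^d\sum_sq_s^2\Lambda_s-O_p(\ell).
\]
The left side is at most $C\ell$, because (R3) fails. Also $\ell/(\theta h^d)\asymp h^{2\beta}n\lambda_n$. So there is a $C_1$ such that, with probability at least $1-\eta/2$, every $\mu$ that is not rejected satisfies
\begin{equation}\label{eq:accept}
|\mu-\mu^*|\le\Delta_n\qquad\text{and}\qquad\sum_sq_s^2\Lambda_s\le C_1h^{2\beta}n\lambda_n .
\end{equation}

For $C_2\ge1$ and $s>n_0$, let $I_s:=\ind\{|m(x_s)-\mu^*|>2C_2h^\beta\}$, which is adapted. By \eqref{eq:orders} we have $\Delta_n\le h^\beta$, so $I_s=1$ implies $|q_s|\ge C_2h^\beta$. If $\spr_n(m)>4C_2h^\beta$, then $\sum_sI_s\ge\tau n-n_0\ge\tau n/2$. By Proposition~\ref{prop:signal}(ii), outside an event of probability $\eta/2$ this entails
\[
\sum_sq_s^2\Lambda_s\ge cC_2^2h^{2\beta}n\lambda_n ,
\]
where $c$ does not depend on $C_2$. This contradicts \eqref{eq:accept} when $C_2^2>C_1/c$. Finally, $h^\beta\asymp\delta_n(\beta,\ell)$.
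\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the mixture method of Ingster (1993) and, for (ii), the mixing over scales of Spokoiny (1996). The random function $m$ is built so that $m(x)$ has the same law at every $x$, and this law is placed in the error under the null. Isolated observations then carry no information. A related device, based on matching moments, is used for variance estimation by Shen, Gao, Witten and Han (2020).

\emph{Step 1: the alternatives.} For (i), let $J=1$ and $\beta^{(1)}=\beta$. For (ii), let $J=\lfloor(\log n)^{1/2}\rfloor$, and let $\beta^{(1)}<\dots<\beta^{(J)}$ be equally spaced from $\beta_0$ to $\beta_1$. For a small $c_1>0$, put
\[
h_j:=(\ell/n\lambda_n)^{1/(4\beta^{(j)}+d)},\qquad a_j:=c_1h_j^{\beta^{(j)}}=c_1\delta_n(\beta^{(j)},\ell).
\]
By \eqref{eq:orders}, $a_j^2(1+\lambda_nh_j^d)\le n^{-c}$, and hence $\sum_ja_j\le1$. For $j<k$ we have $h_j/h_k\le\exp\{-c(\log n)^{1/2}\}$.

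Let $\chi$ be smooth, equal to one on $[0,1]^d$, and supported in $[-1,2]^d$. Let $\{\zeta_i\}_{i\in\mathbb Z^d}$ be i.i.d.\ uniform on $[0,2\pi]$, and define
\[
\vartheta_j(x):=\sum_{i\in\mathbb Z^d}\zeta_i\chi(x/h_j-i),\qquad m_j:=a_j\cos\vartheta_j .
\]
Derivatives of $m_j$ of order $k$ are bounded by $C_ka_jh_j^{-k}$. So for small $c_1$, every realisation of $m_j$ lies in $\mathcal H(\beta^{(j)})$. Suppose $x/h_j\in i+[0,1]^d$. Then
\begin{equation}\label{eq:phase}
\begin{gathered}
\vartheta_j(x)\text{ is uniform modulo $2\pi$, given all the $\zeta$'s other than $\zeta_i$, and}\\
\vartheta_j(x')\text{ does not involve $\zeta_i$ if }|x'-x|_\infty>2h_j .
\end{gathered}
\end{equation}

Let $e_t\sim N(0,1)$ and $\zeta'_{k,t}\sim U[0,2\pi]$ be independent of each other and of everything else. Under $\Prob_0$, take $m=0$ and $u_t=e_t+\sum_{k=1}^Ja_k\cos\zeta'_{k,t}$. Under $\Prob_j$, take $m=m_j$ and omit the $j$th term of this sum. These errors are exogenous, since $|u_t|\le|e_t|+1$ and $B\ge3$. Denote their densities by $\phi_0$ and $\phi_j$.

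\emph{Step 2: second moments.} The likelihood ratio of the data under $\Prob_j$ and $\Prob_0$ is
\[
Y_j=\E_\zeta\prod_{t=1}^nr_j(y_{t+1},\vartheta_j(x_t)),\qquad r_j(y,\vartheta):=\phi_j(y-a_j\cos\vartheta)/\phi_0(y).
\]
By construction, $r_j(y,\cdot)$ has average one over $[0,2\pi]$. With $\phi$ the standard normal density,
\[
|r_j-1|\le2a_j\sup_{|b|\le1}|\phi'(y-b)|\Big/\inf_{|b|\le1}\phi(y-b)\le Ca_je^{C|y|}.
\]
Fix $j\le k$, and let $\varrho(\vartheta,\vartheta'):=\int\{r_j(y,\vartheta)-1\}\{r_k(y,\vartheta')-1\}\phi_0(y)\dd y$. Then $|\varrho|\le\bar\varrho:=Ca_ja_k$, and $\varrho(\cdot,\vartheta')$ has average zero. Write $\mathbf x=(x_1,\dots,x_n)$, and let $\vartheta_k'$ be built from an independent copy of the $\zeta$'s. Then
\[
\E_{\Prob_0}[Y_jY_k\mid\mathbf x]=\sum_{S\subset\{1,\dots,n\}}\E_\zeta\prod_{t\in S}\varrho(\vartheta_j(x_t),\vartheta_k'(x_t)).
\]
Join $s\ne t$ by an edge if $|x_s-x_t|_\infty\le2h_j$. Let $\deg t$ be the degree of $t$, and put $G_j:=\sum_t\deg t$. By \eqref{eq:phase}, the term for $S$ vanishes if some $t\in S$ has no neighbour in $S$. Every other $S$ is a disjoint union of stars, each consisting of a centre and a nonempty set of its neighbours. Therefore, if $\bar\varrho\max_t\deg t\le1$,
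\begin{equation}\label{eq:second}
\E_{\Prob_0}[Y_jY_k\mid\mathbf x]\le\prod_{t=1}^n\bigl[1+\bar\varrho\{(1+\bar\varrho)^{\deg t}-1\}\bigr]\le\exp(2\bar\varrho^2G_j).
\end{equation}

Let $\mathcal B_j$ be the event that $G_j\le Mn\lambda_nh_j^d$ and $\max_t\deg t\le L_n(1+\lambda_nh_j^d)$. Lemma~\ref{lem:green} gives $\E G_j\le Cn\lambda_nh_j^d$. With Lemma~\ref{lem:whp}(ii), this shows that $\Prob(\mathcal B_j^c)\le C/M+o(1)$. Since $h_j\le h_k$, we have $a_ja_k(1+\lambda_nh_j^d)\le n^{-c}$. So on $\mathcal B_j$ the bound \eqref{eq:second} applies, and
\[
2\bar\varrho^2G_j\le CMc_1^4\,\ell\,(h_j/h_k)^{d/2}.
\]
The right side is $o(1)$ when $j<k$. As $\E_{\Prob_0}[Y_j\mid\mathbf x]=1$, we obtain
\[
\E_{\Prob_0}\Bigl|\frac1J\sum_j(Y_j-1)\Bigr|
\le\Bigl\{\frac{\exp(CMc_1^4\ell)-1}{J}+o(1)\Bigr\}^{1/2}+2\max_j\Prob(\mathcal B_j^c),
\]
by applying the Cauchy--Schwarz inequality to $J^{-1}\sum_j(Y_j-1)\ind_{\mathcal B_j}$. Take $M$ large and then $c_1$ small. In both (i) and (ii), the right side is then eventually below $\eta/2$. Hence under $J^{-1}\sum_j\Prob_j$, the test fails to reject with probability at least $1-\alpha-\eta/2$.

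\emph{Step 3: the spread.} By \eqref{eq:phase}, given $\mathbf x$, each $\cos\vartheta_j(x_t)$ has the arcsine law, and two of them are independent unless their indices are joined. The fraction falling in a fixed interval thus has mean equal to the arcsine mass of the interval, and variance at most $(n+\E G_j)/n^2=o(1)$. Choose $c_2>0$ so that every interval of length $2c_2$ has mass below $(1-\tau)/2$. Finitely many such intervals suffice to contain every subinterval of $[-1,1]$ of length $c_2$. It follows that $\Prob_j\{\spr_n(m_j)\ge c_2a_j\}\to1$, uniformly in $j$. Together with Step~2, this shows that some $j$ and some realisation of $m_j$ have the stated property, with $c=c_1c_2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:exp} and Propositions~\ref{prop:screen}--\ref{prop:AR}}\label{app:theory}

Let $|\mu|\le B+2$. By DGP2, on the cube $x_s+[-h,h]^d$ the function $x\mapsto q(x)f(x-z_t)$ has $\beta$-H\"older norm at most $Cf(x_s-z_t)^{1/2}e^{-c_0|x_s-z_t|/2}$. Taylor's theorem and the moment conditions on $K$ give
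\begin{equation}\label{eq:taylor}
\Psi_s=h^d\sum_{t=s+2}^n\Bigl\{q_sf(x_s-z_t)+O(h^\beta)f(x_s-z_t)^{1/2}e^{-c_0|x_s-z_t|/2}\Bigr\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exp}}

For $s>n_0$, let $\chi_s:=\ind\{\sum_{i\le s}q_i^2\le V_n\}$. This sequence is adapted, equals one on $\mathcal A(\mu)$, and satisfies $\sum_s\chi_sq_s^2\le V_n$. We may therefore replace $Z_t$ by $\tilde Z_t:=Z_t^q+Z_t^u$, where, with $K_{st}:=K((x_t-x_s)/h)$,
\[
Z_t^q:=\sum_{s\le t-2}\chi_sK_{st}q_s,\qquad Z_t^u:=\sum_{s\le t-2}\chi_sK_{st}u_{s+1}.
\]
By \eqref{eq:orders}, $W\ge n^c$ and
\begin{equation}\label{eq:small}
N^2(V_n+nh^{2\beta})\le n^{-c}W .
\end{equation}
By \eqref{eq:taylor} and Lemma~\ref{lem:green},
\begin{equation}\label{eq:Psi}
\E_{s+1}\Psi_s^2\le CN^2(q_s^2+h^{2\beta}).
\end{equation}

\emph{Step 1: $\E\sum_t\tilde Z_t^2\le CW$.} For fixed $x$, the sequence $M_j(x):=\sum_{s<j}\chi_sK((x-x_s)/h)u_{s+1}$ is a martingale, and $Z_t^u=M_{t-1}(x_t)$. Let $M_j^*(x):=\max_{i\le j}M_i(x)^2$. Summing by parts, and using Lemma~\ref{lem:green} and Doob's inequality,
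\begin{align*}
\E\sum_t(Z_t^u)^2&\le\int\E\sum_tM^*_{t-1}(x)f(x-z_t)\dd x\\
&=\int\E\sum_j\{M_j^*(x)-M_{j-1}^*(x)\}\,\E_j\sum_{t>j}f(x-z_t)\dd x\\
&\le C\lambda_n\int\E M_n^*(x)\dd x\le C\lambda_nnh^d=CW .
\end{align*}

For $Z_t^q$, let $\ind_{st}:=\ind\{|x_s-x_t|_\infty\le h\}$ and $N_t:=\sum_{s<t}\ind_{st}$. Suppose first that $N\le1$. We have $|Z_t^q|\le CN_t$ and
\[
N_t^2\le N_t+2\sum_{s<s'<t}\ind\{|x_s-x_{s'}|_\infty\le2h\}\ind_{s't}.
\]
Conditioning on $\G_{s'}$ and then on $\G_s$, Lemma~\ref{lem:green} gives $\E\sum_tN_t^2\le Cn(N+N^2)\le CW$. Suppose instead that $N>1$. We have $(Z_t^q)^2\le CN_t\sum_{s<t}\ind_{st}\chi_sq_s^2$, and $\max_tN_t\le L_nN$ outside a negligible event. Hence $\E\sum_t(Z_t^q)^2\le L_nN^2V_n+o(1)\le CW$, by Lemma~\ref{lem:green} and \eqref{eq:small}.

Since $\tilde Z_t$ is adapted and $\E_tu_{t+1}^2\le C$, this proves the first claim of the theorem.

\emph{Step 2: decomposition.} On $\mathcal A(\mu)$,
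\[
U(\mu)=\sum_t\tilde Z_tu_{t+1}+\sum_t\{\tilde Z_tq_t-\E_{t-1}(\tilde Z_tq_t)\}+\sum_s\chi_s(q_s+u_{s+1})\Psi_s .
\]
The first two sums are martingales with variance $O(W)$, by Step~1. It remains to bound $\sum_s\chi_su_{s+1}\Psi_s=F_1+F_2+F_3$, where
\begin{align*}
F_1&:=\sum_s\chi_su_{s+1}(\Psi_s-\E_{s+1}\Psi_s),\\
F_2&:=\sum_s\chi_s\{u_{s+1}\E_{s+1}\Psi_s-\E_s(u_{s+1}\Psi_s)\},\\
F_3&:=\sum_s\chi_s\E_s(u_{s+1}\Psi_s).
\end{align*}
$F_2$ is a martingale. By \eqref{eq:Psi} and \eqref{eq:small}, its variance is $o(W)$.

\emph{Step 3: $F_1$.} Let $D_{s,j}:=\E_j\Psi_s-\E_{j-1}\Psi_s$. Then $F_1=\sum_jS_j$, where
\[
S_j:=\sum_{s\le j-2}\chi_su_{s+1}D_{s,j}
\]
is a martingale difference. For $s\le j-2$,
\[
D_{s,j}=\sum_{k=1}^{n-j}\int K\Bigl(\frac{x-x_s}{h}\Bigr)q(x)\bigl\{f_k(x-x_{j+k|j})-f_{k+1}(x-x_{j+k|j-1})\bigr\}\dd x .
\]
Thus $D_{s,j}=D_j(x_s,\sigma_j)$, where $\sigma_j:=(x_j,\dots,x_{j-p})$ and the function $D_j$ is $\G_{n_0}$-measurable. By Lemma~\ref{lem:dens}(i)--(ii), $D_j(x,\sigma)$ is bounded by $Cn$, and is Lipschitz in $\sigma$ with constant $Cn^2$.

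For nonrandom $\sigma$, the sequence $\chi_sD_j(x_s,\sigma)\ind\{n_0<s\le j-2\}$ is adapted in $s$. Apply Lemma~\ref{lem:whp}(iii) to these sequences, for all $j$ and all $\sigma$ in a grid of mesh $n^{-10}$ on $[-n^{3/2},n^{3/2}]^{d(p+1)}$. Then pass to $\sigma=\sigma_j$, using the Lipschitz bound and Lemma~\ref{lem:whp}(i). Outside a negligible event, we obtain
\[
S_j^2\le L_n\Bigl(n^{-10}+\sum_{s\le j-2}\chi_sD_{s,j}^2\Bigr)\qquad\text{for all }j .
\]
Since $\E S_j^4\le n^C$, the exceptional event contributes $o(1)$ to $\sum_j\E S_j^2$. Moreover $\E_{s+1}\sum_{j\ge s+2}D_{s,j}^2\le\E_{s+1}\Psi_s^2$. By \eqref{eq:Psi} and \eqref{eq:small},
\[
\E F_1^2\le L_n\{1+N^2(V_n+nh^{2\beta})\}=o(W).
\]

\emph{Step 4: $F_3$.} By DGP1 and DGP4, $\E_s[u_{s+1}f(x-z_{s+k})]=\gamma_k(x-x_{s+k|s})$ for $k\ge2$. Hence $F_3=h^d\sum_sT_s$ on $\mathcal A(\mu)$, where
\[
T_s:=\sum_{k=2}^{n-s}\int K(w)\,q(x_s+hw)\,\gamma_k(x_s+hw-x_{s+k|s})\dd w .
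\]
We compare $T_s$ with $T_s^0:=q_s\sum_{k=2}^{n-s}\gamma_k(x_s-x_{s+k|s})$. Both are adapted, and both are bounded by $C\Gamma_n$, by Fourier inversion and Lemma~\ref{lem:dens}(iv). We have $x_{s+k|s}=x_{s+k|s-1}+A_k(x_s-z_s)$. Accordingly, put
\[
H_s(x,y):=f(x-z_s)\sum_{k=2}^{n-s}\gamma_k\bigl(y-x_{s+k|s-1}-A_k(x-z_s)\bigr).
\]
Integrating over $x_s$, and substituting $y=x_s+hw$ in $T_s$, gives
\[
\E_{s-1}(T_s-T_s^0)=\int q(y)\Bigl\{\int K(w)H_s(y-hw,y)\dd w-H_s(y,y)\Bigr\}\dd y .
\]
By DGP2 and Lemma~\ref{lem:dens}(i) and (iv), the derivatives of $H_s$ of order $r$ in $x$ are bounded by $C\Gamma_ne^{-c_0|x-z_s|}$. So the last display is $O(h^r\Gamma_n)$, and
\[
\sum_s(T_s-T_s^0)=O_p(n^{1/2}\Gamma_n+nh^r\Gamma_n).
\]

Finally, by Fourier inversion,
\[
\sum_sT_s^0=(2\pi)^{-d}\sum_{k\ge2}\int\varphi_k(\omega)\sum_{n_0<s\le n-k}q_se^{-\ii\omega'(x_s-x_{s+k|s})}\dd\omega .
\]
By Lemma~\ref{lem:dens}(i), the exponent equals $\ii\xi'X_s$ for some $\xi$ with $|\xi|\le C|\omega|_k$. If $|\xi|_\infty\le n$, the inner sum is at most $2L_nn^{1/2}$ in modulus on $\mathcal A(\mu)$. Otherwise it is at most $Cn\le C|\omega|_k$. Lemma~\ref{lem:dens}(iv) now gives $|\sum_sT_s^0|\le L_nn^{1/2}\Gamma_n$. Since $r\ge2\beta+1$ and $h^{2\beta}W\asymp(\ell W)^{1/2}$, on $\mathcal A(\mu)$
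\[
F_3=O_p\bigl(L_nh^{d/2}W^{1/2}+L_nh^rW\bigr)=o_p(W^{1/2}).\tag*{\qedsymbol}
\]

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:screen}]
Work on the event where Lemma~\ref{lem:whp}(i) holds, and where Lemma~\ref{lem:whp}(iii) holds for the family $\mathcal D$. Then $|\bar y|\le B+1$, so $|\mu|\le B+2$ because (R1) fails. Hence $(y_{t+1}-\mu)^2\le C\log^4n$. Let $Z\in\mathcal D$ have $|Z_t|\le1$. The threshold in (R2) is at most $C\log n$, so the failure of (R2) implies
\begin{equation}\label{eq:screen}
\sum_{t=1}^nZ_tq_t\le C\log^4n\,\Bigl(1+\sum_{t=1}^nZ_t^2\Bigr).
\end{equation}
Applied to (D1), this gives the second bound in \eqref{eq:A} for $\xi\in\mathbb G^{dp}$. The bound extends to all $|\xi|_\infty\le n$, because $|X_t|\le Cn^{3/2}$.

For the first bound, choose a dyadic $H\in[1/n,1]$ with $H\asymp\lambda_n^{-1/(2\beta+d)}$. Let $Q$ be an occupied dyadic cube of side $H$, and put
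\[
S_Q:=\sum_{t:\,x_t\in Q}q_t^2,\qquad B_Q:=H^{2\beta}\,\#\{t:x_t\in Q\},\qquad b:=\log^{-5}n .
\]
Round the coefficients of the Taylor polynomial of $bq$ at $x_Q$ to $\mathbb G$. Since $n^{-4}\le bH^\beta$, this gives an instrument in (D2) with $|Z_t-bq_t|\le CbH^\beta$ whenever $x_t\in Q$. For this instrument, \eqref{eq:screen} implies
\[
b(S_Q/2-CB_Q)\le C\log^4n\,\{1+b^2(S_Q+B_Q)\},
\]
whence $S_Q\le CB_Q+L_n$. By Lemma~\ref{lem:whp}(i), at most $L_nH^{-d}n/\lambda_n$ such cubes are occupied. Summing over them,
\[
\sum_tq_t^2\le CnH^{2\beta}+L_nH^{-d}n/\lambda_n\le L_nn\lambda_n^{-2\beta/(2\beta+d)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signal}]
(i) By \eqref{eq:taylor} and $|ab|\le(a^2+b^2)/2$,
\[
q_s\Psi_s\ge\tfrac12h^dq_s^2\Lambda_s-Ch^{d+2\beta}\sum_{t=s+2}^ne^{-c_0|x_s-z_t|}.
\]
The last term does not involve $\mu$. By Lemma~\ref{lem:green}, its sum over $s$ has expectation $O(h^{2\beta}W)$.

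(ii) Let $b:=\lfloor\epsilon n\rfloor$, where $0<\epsilon\le\tau/4$. In this part, sums are over $n_0<s\le n-b$, so that the event in question implies $\sum_sI_s\ge\tau n/4$. Let $\Lambda_s':=\sum_{k=2}^bf(x_s-z_{s+k})$, which is at most $\Lambda_s$. Let $J_{s,k}$ be the indicator of $|\Sigma_k^{-1/2}(x_s-x_{s+k|s})|>a$. By DGP3,
\[
\var(x_s-x_{s+k|s})\preceq\var(x_{s+k}-x_s)\preceq B\Sigma_k ,
\]
and so $\E J_{s,k}\le Bd/a^2$. By Lemma~\ref{lem:dens}(iii),
\[
\sum_sI_s\E_s\Lambda_s'\ge c_a\sum_{k=2}^b\nu_k\sum_sI_s-c_a\sum_s\sum_{k=2}^b\nu_kJ_{s,k}.
\]
By Markov's inequality we can fix $a$, independently of $\epsilon$, so that the double sum is at most $(\tau n/8)\sum_{k=2}^b\nu_k$ with probability at least $1-\eta/2$. Lemma~\ref{lem:dens}(i) gives $\nu_2\ge c\nu_1$, so $\sum_{k=2}^b\nu_k\ge c\lambda_b$. Outside an event of probability $\eta/2$, therefore, $\sum_sI_s\ge\tau n/4$ implies $\sum_sI_s\E_s\Lambda'_s\ge2c'n\lambda_b$, where $c'>0$ does not depend on $\epsilon$.

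The variables $I_s(\Lambda_s'-\E_s\Lambda_s')$ are uncorrelated at lags of $b$ or more. By Lemma~\ref{lem:green}, their second moments are at most $C\lambda_b^2$. Their sum thus has variance at most $C\epsilon n^2\lambda_b^2$. For small $\epsilon$, it exceeds $c'n\lambda_b$ in modulus with probability at most $\eta/2$. To finish, note that $\lambda_b\ge b\lambda_n/n$, because $\nu_k$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AR}]
If $\Pi(L)v_t=\eps_t$, then $\Pi(L)(I-RL)x_t=\eps_t$, which gives DGP1. Both $\Pi(L)$ and its inverse have summable coefficients. So the variance matrix of the stacked vector $(v_1',\dots,v_n')'$ lies between $cI$ and $CI$. Up to constants, we may therefore compute all variances as though $\Xi^{-1}v_t$ were white noise with identity variance.

The coordinates of $\Xi^{-1}x_t$ are then uncorrelated first-order autoregressions. The one with root $\rho$ has variance
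\[
\sigma_k^2=\sum_{i<k}\rho^{2i}\asymp\min\{k,(1-\rho)^{-1}\}
\]
at time $k$, which gives the formula for $\lambda_n$. Its increment from $s$ to $s+k$ has variance $\sigma_k^2+(1-\rho^k)^2\sigma_s^2$. The second term is zero if $\rho=1$. It is at most $(1-\rho^{2k})/(1-\rho^2)=\sigma_k^2$ if $0\le\rho<1$, and at most $4/(1-\rho_0^2)$ if $\rho<0$. This gives DGP3.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:dens}--\ref{lem:whp}}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:dens}]
(i) We have $\Sigma_k=\sum_{j<k}A_j\Sigma_1A_j'$, so $|A_j'\omega|\le C|\omega|_k$ for $j<k$. The case $j=0$ gives $|\omega|\le C|\omega|_k$. The recursion for $A_k$ extends the bound to $j=k$, whence $|\omega|_{k+1}\le C|\omega|_k$. DGP3 gives $\var(x_t-x_{t-1})\preceq B\Sigma_1$, and hence $|\omega|_k\le Cn|\omega|$. The last claim follows from
\[
x_{s+k|s}=\sum_{i=0}^{p-1}\sum_{l=i+1}^pA_{k+i-l}\Phi_lx_{s-i}.
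\]

(ii) By DGP2, $\psi_1$ decays faster than any power. Also $|\psi_1(\omega)|<1$ for $\omega\ne0$, and $\psi_1(\omega)=1-\frac12|\omega|_1^2+o(|\omega|^2)$ near zero. For each $M$ there is thus a $c>0$ such that $|\psi_1(\omega)|\le(1+c|\omega|_1^2)^{-M}$ for all $\omega$. Since $\prod_j(1+b_j)\ge1+\sum_jb_j$ for $b_j\ge0$,
\begin{equation}\label{eq:cf}
|\psi_k(\omega)|=\prod_{j<k}|\psi_1(A_j'\omega)|\le(1+c|\omega|_k^2)^{-M}.
\end{equation}
The claim follows on substituting $\Sigma_k^{1/2}\omega$ for $\omega$.

(iii) The vector $\Sigma_k^{-1/2}x_k$ has density $y\mapsto f_k(\Sigma_k^{1/2}y)/\nu_k$. It has the form $\sum_jB_je_j$, where the $e_j$ are independent copies of $\Sigma_1^{-1/2}\eps_1$ and $\sum_jB_jB_j'=I$. If the claim were false, there would be a sequence of such sums whose densities tend to zero along a convergent sequence of points.

In each sum, order the $B_j$ by decreasing Frobenius norm, padding with zeros, so that $\|B_j\|_F^2\le d/j$. Pass to a subsequence along which every $B_j$ converges, to $\bar B_j$ say. Split each sum after a slowly increasing number of terms, and apply the Lindeberg theorem to the remainder. This shows that the sums converge in law to
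\[
Y=\sum_j\bar B_je_j+G,
\]
where $G$ is an independent centred Gaussian vector with variance $I-\sum_j\bar B_j\bar B_j'$. By \eqref{eq:cf} and dominated convergence, their densities converge uniformly to a continuous density of $Y$.

For large $J$, the vector $\sum_{j\le J}\bar B_je_j+G$ has nonsingular variance. It is then the image, under a surjective linear map, of a vector with a positive continuous density. So its density is bounded away from zero on compact sets. This property is preserved by convolution, and so holds for $Y$, which is a contradiction.

(iv) We have $\varphi_k(\omega)=\E[g(\eps_1)e^{\ii\omega'A_{k-1}\eps_1}]\,\psi_{k-1}(\omega)$. Since $\E g(\eps_1)=0$ and $\E g(\eps_1)^2\le C$, the first factor is at most $C|A_{k-1}'\omega|\le Cb_k|\omega|_k$ in modulus, where
\[
b_k^2:=\tr\{\Sigma_k^{-1}(\Sigma_k-\Sigma_{k-1})\}.
\]
By (i) and (ii), the $k$th integral is therefore at most $C_Mb_k\nu_k$. As in Lai and Wei (1982), $b_k^2\le\log\det\Sigma_k-\log\det\Sigma_{k-1}$, so $\sum_kb_k^2\le C\log n$ by (i). Since $\sum_k\nu_k^2\le C\lambda_n$, the Cauchy--Schwarz inequality completes the proof.
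\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Given $\G_j$, the density of $x_{j+k}$ is at most $C\nu_k$, which gives the first bound. Let $\pi_t:=e^{-c_0|x-z_t|}$. Because $x_t=z_t+\eps_t$, we have $\pi_t\le C\E_{t-1}e^{-c_0|x-x_t|}$. Hence $\E_j\pi_{j+k}\le C\nu_k$, which gives the case $i=1$. For $i=2$, use $(\sum_t\pi_t)^2\le2\sum_t\pi_t\sum_{t'\ge t}\pi_{t'}$, and condition the inner sum on $\G_{t-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:whp}]
(i) The bound on the errors is immediate from DGP4. Suppose $0\le s<t\le n$ and $t-s\le k\le n$. By DGP3, each coordinate of $\Sigma_k^{-1/2}(x_t-x_s)$ has the form $\sum_ib_i'\eps_i$, with $\sum_i|b_i|^2\le C$. The innovations have exponential tails. By Bernstein's inequality, outside a negligible event all these vectors have length at most $\log^2n$. Taking $s=0$ gives $|x_t|\le n^{3/2}$.

Now let $k\le n$ maximise $k\nu_k$, so that $\lambda_n\le(1+\log n)k\nu_k$. Divide the sample into at most $2n/k$ blocks of at most $k$ consecutive observations. Each block lies in a translate of the ellipsoid $\{\Sigma_k^{1/2}y:|y|\le\log^2n\}$. Since $\Sigma_k\succeq cI$, this ellipsoid meets at most $L_n/\nu_k$ unit cubes. The total is at most $L_nn/(k\nu_k)\le L_nn/\lambda_n$.

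(ii) Let $T$ be the number of observations in a fixed cube of side $h$. By Lemma~\ref{lem:green}, the $\G_t$-conditional expectation of the number of visits from time $t$ onwards is at most $b:=1+C\lambda_nh^d$. Ordering the times and conditioning successively gives $\E T^i\le i!\,b^i$, which is Khas'minskii's argument. Hence $\E e^{T/2b}\le2$, and the event $T>b\log^2n$ is negligible. Take a union over the at most $n^C$ cubes of an $h$-grid on $[-n^{3/2},n^{3/2}]^d$. Any cube of side $4h$ meets a bounded number of them.

(iii) For large $n$, \eqref{eq:super} holds with $\kappa=\log n$. Let $\sigma:=(n^{-10}+\sum_tZ_t^2)^{1/2}$, which lies in $[n^{-5},n^C]$. Apply \eqref{eq:super} to $\pm\theta Z$, for every $Z$ in the family and every dyadic $\theta\in[n^{-C}/2,n^5]$. By Markov's inequality, outside a negligible event all the exponents are at most $\log^2n$. Choose $\theta\in[1/(2\sigma),1/\sigma]$. Using $\max_t|u_{t+1}|\le\log^2n$ and $\sum_t|Z_t|^3\le\sigma^3$, we obtain
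\[
\Bigl|\sum_tZ_tu_{t+1}\Bigr|\le2\sigma\bigl(\log^2n+\tfrac12\log^4n+\log n\bigr)\le6\sigma\log^4n .\qedhere
\]
\end{proof}

\end{document}
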